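\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Msp}{\mathfrak{M}^+}

\begin{document}

\title{Weighted inequalities for quasilinear integral operators with
Oinarov kernels: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} The eight weighted $L^p-L^r$ criteria of Prokhorov
and Stepanov for quasilinear integral operators on the semiaxis are derived
from one elementary argument, for the full range of exponents. No discretizing
sequence is used. Necessity comes from testing on the maximum of two functions.

\section{Introduction}

Let $\Msp$ be the cone of non-negative measurable functions on $(0,\infty)$.
For $v\in\Msp$ write
\[
\|f\|_{L^p_v}:=\Big(\int_0^\infty|f|^pv\Big)^{1/p},\qquad
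\|f\|_{L^\infty_v}:=\esssup_{x>0}\,v(x)|f(x)|.
\]
Fix weights $u,v,w\in\Msp$ and exponents
\[
1\le p<\infty,\qquad 0<r<\infty,\qquad 0<q\le\infty,\qquad
\frac1s:=\Big(\frac1r-\frac1p\Big)_+,
\]
and abbreviate $\|g\|_{a,b}:=\|\chi_{(a,b)}g\|_{L^q_w}$. Let $k(x,y)\ge0$ be a
Borel kernel which vanishes for $x<y$ and obeys Oinarov's condition
\begin{equation}\label{O}
D^{-1}\big(k(x,z)+k(z,y)\big)\le k(x,y)\le D\big(k(x,z)+k(z,y)\big),
\qquad x\ge z\ge y,
\end{equation}
with some $D\ge1$. Set $\kappa:=k^{1/q}$ if $q<\infty$ and $\kappa:=k$ if
$q=\infty$. We enlarge $D$ so that $\kappa$ obeys \eqref{O} as well. In terms of
\begin{align*}
Kf(y)&:=\int_0^yk(y,z)f(z)\,dz,& If(y)&:=\int_0^yf,\\
K^*f(y)&:=\int_y^\infty k(z,y)f(z)\,dz,& I^*f(y)&:=\int_y^\infty f,
\end{align*}
the operators under study are
\begin{align*}
Tf(x)&:=\|Kf\|_{x,\infty},& Sf(x)&:=\|K^*f\|_{x,\infty},\\
\mathcal Tf(x)&:=\|K^*f\|_{0,x},& \mathcal Sf(x)&:=\|Kf\|_{0,x},\\
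\mathbf Tf(x)&:=\|\kappa(\cdot,x)If\|_{x,\infty},&
\mathbf Sf(x)&:=\|\kappa(\cdot,x)I^*f\|_{x,\infty},\\
\mathfrak Tf(x)&:=\|\kappa(x,\cdot)I^*f\|_{0,x},&
\mathfrak Sf(x)&:=\|\kappa(x,\cdot)If\|_{0,x}.
\end{align*}
For each operator $R$ in this list, the problem is to estimate from both sides
the best constant $C_R\in[0,\infty]$ in
\begin{equation}\label{main}
\|Rf\|_{L^r_u}\le C_R\|f\|_{L^p_v},\qquad f\in\Msp.
\end{equation}

When $q=r$, \eqref{main} is a linear inequality of Hardy type; see
\cite{BK,O,St}. The case $k\equiv1$ was treated in \cite{PS13} and later, with
other forms of the conditions, in \cite{GM,KP,GMPTU,GU}. Prokhorov and Stepanov
\cite{PS} solved the problem for all eight operators under \eqref{O}. Further
criteria for operators with kernels are given in \cite{P,Ka}.

The proofs in \cite{PS}, like the later ones in \cite{GMPTU,GU} for $k\equiv1$,
partition the semiaxis at the dyadic levels of a primitive of $u$. They pass to
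sums, glue a sequence of localized almost extremal functions, and convert the
sums back to integrals. We prove the eight theorems of \cite[\S\S2--5]{PS}
without these steps. The main point is that the lower bound, including the case
$r<p$, does not depend on the integral form of $R$. It holds for every
homogeneous, order-preserving operator with almost monotone values, and two test
functions with arbitrary supports suffice. The upper bound follows from a
pointwise splitting of $f$, a geometric series, Fubini's theorem and H\"older's
inequality. The value $q=\infty$ needs no separate treatment. As a by-product,
each criterion is obtained in two forms, both valid for all $p$ and $r$.

The criteria, the functions $\sigma$ and $\zeta$, and the separation of near and
distant parts of $f$ are taken from \cite{PS}. Estimates \eqref{geom} and
\eqref{chain} below play the roles which \cite[Proposition~2.1]{GHS} and
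\cite[Lemma~3.1]{GS} have there. Testing on pointwise maxima is familiar from
Nikishin--Pisier factorization \cite{Pi}, which Verbitsky \cite{V} applied to
weighted inequalities with $r<p$. Superadditivity of the $s$-th power of a
restricted operator norm is a device of Vodop'yanov and Ukhlov \cite{VU}. For
the ordinary Hardy inequality, an elementary proof free of discretization is
given in \cite{GP}. No result of these papers is assumed below.

Section 2 contains the argument and applies it to $T$ and $S$. Section 4 adds one
kernel estimate, needed for $\mathbf T$ and $\mathbf S$. Sections 3 and 5 obtain
the other four operators by inversion. The application to the maximal operator
in \cite[\S6]{PS} is deduced there from the criteria of Section 3, and we do not
repeat it.

The constants implied by $\lesssim$ and $\approx$ depend only on $p,q,r,D$.
Operator norms are suprema over
$\mathbb B:=\{f\in\Msp:\|f\|_{L^p_v}\le1\}$, and $\|P\|$ without a subscript is
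the norm from $L^p_v$ to $L^r_u$. We put $0\cdot\infty:=0$. A product containing
an integral or a norm over an empty interval is zero.

\section{Operators $T$ and $S$}

As in \cite{PS}, assume that $U(x):=\int_0^xu<\infty$ for all $x>0$. With
$\inf\varnothing:=\infty$, let
\[
\tau(t):=\inf\{y>0:U(y)\ge t\},\qquad
\sigma^{\pm1}(x):=\tau\big(2^{\pm1}U(x)\big),\qquad\sigma(\infty):=\infty.
\]
Denote the iterates of $\sigma^{\pm1}$ by $\sigma^{\pm j}$, and write
$x_j:=\sigma^j(x)$, $x_0:=x$. Since $u=0$ a.e.\ on $\{U=0\}$, we consider only
points $x$ with $U(x)>0$. By continuity, $U(\tau(t))=t$ whenever
$\tau(t)<\infty$. Hence $x_j=\tau(2^jU(x))$ for $j\ne0$; moreover,
$x_{-1}<x<x_1$, and $x_j\to\infty$ as $j\to\infty$.

For a Borel function $G\ge0$, always extended by $G(\infty):=0$, define
\begin{equation}\label{br}
[G]:=\begin{cases}
\displaystyle\sup_{x>0}\,U(x)^{1/r}G(x),&p\le r,\\[2mm]
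\displaystyle\Big(\int_0^\infty u\,U^{s/p}G^s\Big)^{1/s},&r<p.
\end{cases}
\end{equation}
The conditions $\tau(t)\le y$ and $t\le U(y)$ are equivalent. Therefore
\begin{equation}\label{sub}
\int_0^\infty Gu=\int_0^\infty G(\tau(t))\,dt,\qquad
[G]^s=\int_0^\infty\big(t^{1/r}G(\tau(t))\big)^s\,\frac{dt}t\quad(r<p).
\end{equation}
In the variable $t$ the map $\sigma^j$ is the dilation $t\mapsto2^jt$, so
\begin{equation}\label{dil}
\|G\circ\sigma^j\|_{L^r_u}\le2^{-j/r}\|G\|_{L^r_u},\qquad
[G\circ\sigma^j]\le2^{-j/r}[G],\qquad j\in\mathbb Z.
\end{equation}
Let $\gamma:=\min(1,q,r)$; then $\|\cdot\|_{L^q_w}^\gamma$ is countably
subadditive. The triangle inequality in $L^{r/\gamma}_u$, \eqref{dil} and the
convergence of $\sum_{j\ge0}2^{-j\gamma/(2r)}$ show that
\begin{equation}\label{geom}
F(x)^\gamma\lesssim\sum_{j\ge0}\big(2^{j/(2r)}G(x_j)\big)^\gamma
\ \text{ for all }x
\quad\Longrightarrow\quad\|F\|_{L^r_u}\lesssim\|G\|_{L^r_u}.
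\end{equation}

The criteria involve the following truncations, where $0<c<d\le\infty$:
\begin{align*}
H_cf&:=\chi_{[c,\infty)}Kf,&
H_{c,d}f&:=\chi_{[c,d)}K\big(f\chi_{(\sigma^{-1}(c),\infty)}\big),\\
H^*_cf&:=\chi_{[c,\infty)}K^*f,&
H^*_{c,d}f&:=\chi_{[c,d)}K^*\big(f\chi_{(0,\sigma(d))}\big).
\end{align*}

\begin{thm}\label{thT}
Let $R=T$ and
\begin{align*}
P_0f(x)&:=\|1\|_{x,\infty}\,Kf(x),&
N(x)&:=\|H_x\|_{L^p_v\to L^q_w},\\
P_1f(x)&:=\|k(\cdot,x)\|_{x,\infty}\,If(x),&
\lambda(x)&:=\|H_{\sigma^{-1}(x),\sigma(x)}\|_{L^p_v\to L^q_w}.
\end{align*}
Then
\begin{equation}\label{crit}
C_R\approx\|P_0\|+\|P_1\|+[N]\approx\|P_0\|+\|P_1\|+[\lambda].
\end{equation}
In particular, \eqref{main} holds with a finite constant exactly when these sums
are finite.
\end{thm}

In the notation of \cite[Theorem 2.1]{PS}, $A_0=\|P_0\|$ and $A_1=\|P_1\|$, while
$A_2$ is $[N]$ for $p\le r$ and $[\lambda]$ for $r<p$. The same correspondence
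applies to all the theorems below.\footnote{In each of them $N$ and $\lambda$ are
Borel functions. Indeed, by Fatou's lemma the defining suprema may be restricted
to a countable subset of $\mathbb B$ that is dense for local convergence in
measure.}

\begin{proof}
For $f\in\mathbb B$ put $f_x:=f\chi_{(x,x_3)}$ and
$\varphi(x):=\|f_x\|_{L^p_v}$. We first check three properties.
\begin{itemize}
\item[(a)] $R$ is positively homogeneous and order-preserving,
$Rf(x')\le D\,Rf(x)$ for $x\le x'$, and $N(x)=\sup_{f\in\mathbb B}Rf(x)$.
\item[(b)] $P_0f+P_1f\lesssim Rf$ and $\lambda\le N\circ\sigma^{-1}$.
\item[(c)] If $[\lambda]<\infty$ and $f\in\mathbb B$, then
$\|Rf\|_{L^r_u}\lesssim\|P_0f+P_1f+\lambda\varphi\|_{L^r_u}$.
\end{itemize}
Property (a) is immediate, and $\lambda\le N\circ\sigma^{-1}$ because
$H_{c,d}f\le H_cf$. For $z<x<y$ we have $k(y,z)\approx k(x,z)+k(y,x)$. Hence
\[
P_0f(x)+P_1f(x)\approx\|K(f\chi_{(0,x)})\|_{x,\infty}\le Tf(x),
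\]
which completes (b). On $(x,x_1)$ we have
$Kf=K(f\chi_{(0,x)})+H_{x_{-1},x_1}f_x$. So, wherever $\lambda(x)<\infty$,
\[
G(x):=\|Kf\|_{x,x_1}\lesssim P_0f(x)+P_1f(x)+\lambda(x)\varphi(x).
\]
Since $Tf(x)^\gamma\le\sum_{j\ge0}G(x_j)^\gamma$, (c) follows from \eqref{geom}.

The rest of the proof derives \eqref{crit} from (a)--(c) alone.

\smallskip
{\it Sufficiency.} Let $[\lambda]<\infty$, $f\in\mathbb B$ and
$d\mu:=u\,dx/U$. If $x<z<x_3$, then $U(z)/8\le U(x)\le U(z)$. By \eqref{sub},
for fixed $z$ these points $x$ form a set of $\mu$-measure at most $\log8$.
Fubini's theorem gives $\int\varphi^p\,d\mu\le\log8$. Consequently
\[
\|\lambda\varphi\|_{L^r_u}^r=\int(U^{1/r}\lambda)^r\varphi^r\,d\mu
\lesssim[\lambda]^r.
\]
Here we use $\varphi^r\le\varphi^p$ if $p\le r$ (note that $\varphi\le1$), and
H\"older's inequality with the conjugate exponents $s/r$, $p/r$ if $r<p$. By (c),
$C_R\lesssim\|P_0\|+\|P_1\|+[\lambda]$. In addition,
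$[\lambda]\le2^{1/r}[N]$ always holds, by (b) and \eqref{dil}.

\smallskip
{\it Necessity.} Let $C_R<\infty$. By (b), $\|P_0\|+\|P_1\|\lesssim C_R$, so it
remains to prove $[N]\lesssim C_R$. By (a),
$U(x)Rf(x)^r\le D^r\int_0^x(Rf)^ru$, which settles the case $p\le r$.

For $r<p$ put
\[
\Phi(t):=\sup_{f\in\mathbb B}\int_0^tRf(\tau(\xi))^r\,d\xi\le C_R^r.
\]
Let $f,g\in\mathbb B$, and let $a,b>0$ satisfy $a^p+b^p=1$. Then
$h:=\max(af,bg)$ belongs to $\mathbb B$, since $h^p\le a^pf^p+b^pg^p$. By (a),
\[
Rh(\tau(\xi))\ge
\begin{cases}
a\,Rf(\tau(\xi)),&0<\xi<t/2,\\
bD^{-1}Rg(\tau(t)),&t/2<\xi<t.
\end{cases}
\]
Integrating the $r$-th power and taking suprema over $f$ and $g$, we get
\[
\Phi(t)\ge a^r\,\Phi(t/2)+b^r\,\frac t{2D^r}N(\tau(t))^r.
\]
The supremum of $a^rX+b^rY$ over such $a,b$ is $(X^{s/r}+Y^{s/r})^{r/s}$. Thus
\[
\big(t^{1/r}N(\tau(t))\big)^s\lesssim\Phi(t)^{s/r}-\Phi(t/2)^{s/r}.
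\]
The integral of the right-hand side over $(\varepsilon,L)$ against $dt/t$ equals
\[
\int_{L/2}^L\Phi(t)^{s/r}\,\frac{dt}t
-\int_{\varepsilon/2}^\varepsilon\Phi(t)^{s/r}\,\frac{dt}t\le C_R^s\log2.
\]
Letting $\varepsilon\to0$ and $L\to\infty$, we obtain $[N]\lesssim C_R$ from
\eqref{sub}.
\end{proof}

\begin{thm}\label{thS}
The equivalences \eqref{crit} hold for $R=S$ with
\begin{align*}
P_0f(x)&:=\|1\|_{x,x_2}\,K^*f(x_2),&
N(x)&:=\|H^*_x\|_{L^p_v\to L^q_w},\\
P_1f(x)&:=\|k(x_2,\cdot)\|_{x,x_2}\,I^*f(x_2),&
\lambda(x)&:=\|H^*_{\sigma^{-1}(x),\sigma(x)}\|_{L^p_v\to L^q_w},
\end{align*}
where $x_2=\sigma^2(x)$.
\end{thm}

\begin{proof}
Property (a) is immediate, and $H^*_{c,d}f\le H^*_cf$. For $y<x_2<z$ we have
$k(z,y)\approx k(z,x_2)+k(x_2,y)$. Hence
\[
P_0f(x)+P_1f(x)\approx\|K^*(f\chi_{(x_2,\infty)})\|_{x,x_2}\le Sf(x),
\]
and (b) holds. On $(x,x_1)$ we have
$K^*f=K^*(f\chi_{(x_2,\infty)})+H^*_{x_{-1},x_1}f_x$. So (c) follows from
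\eqref{geom} with $G(x):=\|K^*f\|_{x,x_1}$.
\end{proof}

\begin{rem}\label{ends}
Property (a) also gives the endpoint formulas of \cite{PS}. If $p=\infty$, then
$1/v$ is the largest element of $\mathbb B$, so $C_R=\|R(1/v)\|_{L^r_u}$. If
$r=\infty$, put $\bar u(t):=\esssup_{(0,t)}u$. Then $u\le\bar u$ a.e.\ and
$\bar u(t)Rf(t)\le D\|Rf\|_{L^\infty_u}$, whence
$C_R\approx\sup_{t>0}\bar u(t)N(t)$. For $T$ and $S$ the factor $D$ is not
needed, and this is an equality.
\end{rem}

\section{Operators $\mathcal T$ and $\mathcal S$}

Assume now that $0<U_*(x):=\int_x^\infty u<\infty$ for all $x>0$. With
$\sup\varnothing:=0$, let
\[
\zeta^{\pm1}(x):=\sup\{y>0:U_*(y)\ge2^{\mp1}U_*(x)\},\qquad\zeta^{-1}(0):=0,
\]
and denote the iterates by $\zeta^{\pm j}$. Define $[G]_*$ by \eqref{br} with
$U_*$ in place of $U$. For $0\le c<d<\infty$ let
\begin{align*}
\mathcal H_df&:=\chi_{(0,d]}K^*f,&
\mathcal H_{c,d}f&:=\chi_{(c,d]}K^*\big(f\chi_{(0,\zeta(d))}\big),\\
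\mathcal H^*_df&:=\chi_{(0,d]}Kf,&
\mathcal H^*_{c,d}f&:=\chi_{(c,d]}K\big(f\chi_{(\zeta^{-1}(c),\infty)}\big).
\end{align*}

\begin{thm}\label{thcal}
The equivalences \eqref{crit}, with $[\,\cdot\,]_*$ in place of $[\,\cdot\,]$,
hold for $R=\mathcal T$ with
\begin{align*}
P_0f(x)&:=\|1\|_{0,x}\,K^*f(x),&
N(x)&:=\|\mathcal H_x\|_{L^p_v\to L^q_w},\\
P_1f(x)&:=\|k(x,\cdot)\|_{0,x}\,I^*f(x),&
\lambda(x)&:=\|\mathcal H_{\zeta^{-1}(x),\zeta(x)}\|_{L^p_v\to L^q_w},
\end{align*}
and for $R=\mathcal S$ with $z:=\zeta^{-2}(x)$ and
\begin{align*}
P_0f(x)&:=\|1\|_{z,x}\,Kf(z),&
N(x)&:=\|\mathcal H^*_x\|_{L^p_v\to L^q_w},\\
P_1f(x)&:=\|k(\cdot,z)\|_{z,x}\,If(z),&
\lambda(x)&:=\|\mathcal H^*_{\zeta^{-1}(x),\zeta(x)}\|_{L^p_v\to L^q_w}.
\end{align*}
\end{thm}

\begin{proof}
Put
\begin{gather*}
\tilde f(x):=x^{-2}f(1/x),\qquad\tilde k(x,y):=k(1/y,1/x),\\
\tilde u(x):=x^{-2}u(1/x),\qquad\tilde v(x):=x^{2p-2}v(1/x),\qquad
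\tilde w(x):=x^{-2}w(1/x),
\end{gather*}
omitting the factor $x^{-2}$ in $\tilde w$ if $q=\infty$. Then $\tilde k$ obeys
\eqref{O} and $\|\tilde f\|_{L^p_{\tilde v}}=\|f\|_{L^p_v}$. Marking by a tilde
the objects built from the new data, we have
\begin{gather*}
\tilde K\tilde f(1/y)=K^*f(y),\qquad\tilde K^*\tilde f(1/y)=Kf(y),\\
\tilde U(1/x)=U_*(x),\qquad\tilde\sigma^j(1/x)=1/\zeta^{-j}(x),
\end{gather*}
and $I$, $I^*$ are interchanged in the same way. The substitution $x\mapsto1/x$
maps $L^r_{\tilde u}$ and $L^q_{\tilde w}$ isometrically onto $L^r_u$ and
$L^q_w$, and turns $[\,\cdot\,]$ into $[\,\cdot\,]_*$. It carries $\tilde T$,
$\tilde S$, $\tilde H_{1/d}$, $\tilde H_{1/d,1/c}$ to $\mathcal T$,
$\mathcal S$, $\mathcal H_d$, $\mathcal H_{c,d}$, and likewise for the starred
operators. The two assertions are therefore Theorems \ref{thT} and \ref{thS} for
the new data.
\end{proof}

\section{Operators $\mathbf T$ and $\mathbf S$}

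We return to the assumption and notation of Section 2, in particular
$x_j=\sigma^j(x)$. Let $\mathbf H_c$, $\mathbf H_{c,d}$, $\mathbf H^*_c$,
$\mathbf H^*_{c,d}$ be the truncations defined there, with $I,I^*$ in place of
$K,K^*$. Note that $\|g\|_{L^q_{wk(\cdot,c)}}=\|\kappa(\cdot,c)g\|_{L^q_w}$ for
all $0<q\le\infty$.

\begin{thm}\label{thbf}
The equivalences \eqref{crit} hold for $R=\mathbf T$ with
\begin{align*}
P_0f(x)&:=\|\kappa(\cdot,x)\|_{x,\infty}\,If(x),&
N(x)&:=\|\mathbf H_x\|_{L^p_v\to L^q_{wk(\cdot,x)}},\\
P_1f(x)&:=\kappa(x_2,x)\,\|If\|_{x_2,\infty},&
\lambda(x)&:=\|\mathbf H_{x_{-1},x_2}\|_{L^p_v\to L^q_{wk(\cdot,x_{-1})}},
\end{align*}
and for $R=\mathbf S$ with
\begin{align*}
P_0f(x)&:=\|\kappa(\cdot,x)\|_{x,x_3}\,I^*f(x_3),&
N(x)&:=\|\mathbf H^*_x\|_{L^p_v\to L^q_{wk(\cdot,x)}},\\
P_1f(x)&:=\kappa(x_2,x)\,\|I^*f\|_{x_2,\infty},&
\lambda(x)&:=\|\mathbf H^*_{x_{-1},x_2}\|_{L^p_v\to L^q_{wk(\cdot,x_{-1})}}.
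\end{align*}
\end{thm}

\begin{proof}
We check (a)--(c). Let $g:=If$ for $\mathbf T$ and $g:=I^*f$ for $\mathbf S$.
If $x\le x'\le y$, then both $\kappa(y,x')$ and $\kappa(x',x)$ are at most
$D\kappa(y,x)$. This gives (a) and $P_1f\le D\,Rf$. Monotonicity of $g$ gives
$P_0f\le Rf$, and $\lambda\le N\circ\sigma^{-1}$ holds as before. So (b) is true.

For $y_0\le\dots\le y_n$, $n\ge1$, repeated use of \eqref{O} yields
\[
\kappa(y_n,y_0)\le\sum_{j=0}^{n-1}D^{j+1}\kappa(y_{j+1},y_j).
\]
Fix $m\in\mathbb N$ with $D^{1/m}\le2^{1/r}$. Apply this bound first to the chain
$y_0,y_m,y_{2m},\dots,y_n$, and then within each of its steps, which consist of
at most $m$ original steps. The coefficient of $\kappa(y_{j+1},y_j)$ becomes at
most $D^{j/m+1}D^m$, so
\begin{equation}\label{chain}
\kappa(y_n,y_0)\le D^{m+1}\sum_{j=0}^{n-1}2^{j/r}\kappa(y_{j+1},y_j).
\end{equation}
Given $y>x$, take $y_j:=\min(y,x_{2j})$ and let $n$ be the first index with
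$y_n=y$. Then \eqref{chain} reads
\[
\kappa(y,x)\lesssim\sum_{j\ge0}2^{j/r}
\kappa\big(\min(y,x_{2j+2}),x_{2j}\big)\chi_{(x_{2j},\infty)}(y).
\]
With $G(x):=\|\kappa(\min(\cdot,x_2),x)\,g\|_{x,\infty}$ it follows that
$Rf(x)^\gamma\lesssim\sum_{j\ge0}(2^{j/r}G(x_{2j}))^\gamma$. By \eqref{geom},
$\|Rf\|_{L^r_u}\lesssim\|G\|_{L^r_u}$.

Finally, for $y\in(x,x_2)$ we have $\kappa(y,x)\le D\kappa(y,x_{-1})$ and
\[
If(y)=If(x)+\mathbf H_{x_{-1},x_2}f_x(y),\qquad
I^*f(y)=I^*f(x_3)+\mathbf H^*_{x_{-1},x_2}f_x(y).
\]
Hence, wherever $\lambda(x)<\infty$,
\[
G(x)\lesssim\|\kappa(\cdot,x)g\|_{x,x_2}+P_1f(x)
\lesssim P_0f(x)+\lambda(x)\varphi(x)+P_1f(x),
\]
which proves (c).
\end{proof}

Since (a) holds, Remark \ref{ends} covers $\mathbf T$ and $\mathbf S$ too.

\section{Operators $\mathfrak T$ and $\mathfrak S$}

We use the assumption and notation of Section 3. Let $\mathfrak H_d$,
$\mathfrak H_{c,d}$, $\mathfrak H^*_d$, $\mathfrak H^*_{c,d}$ be the truncations
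defined there, with $I,I^*$ in place of $K,K^*$. Write $z_j:=\zeta^j(x)$.

\begin{thm}
The equivalences \eqref{crit}, with $[\,\cdot\,]_*$ in place of $[\,\cdot\,]$,
hold for $R=\mathfrak T$ with
\begin{align*}
P_0f(x)&:=\|\kappa(x,\cdot)\|_{0,x}\,I^*f(x),&
N(x)&:=\|\mathfrak H_x\|_{L^p_v\to L^q_{wk(x,\cdot)}},\\
P_1f(x)&:=\kappa(x,z_{-2})\,\|I^*f\|_{0,z_{-2}},&
\lambda(x)&:=\|\mathfrak H_{z_{-1},z_2}\|_{L^p_v\to L^q_{wk(z_2,\cdot)}},
\end{align*}
and for $R=\mathfrak S$ with
\begin{align*}
P_0f(x)&:=\|\kappa(x,\cdot)\|_{z_{-3},x}\,If(z_{-3}),&
N(x)&:=\|\mathfrak H^*_x\|_{L^p_v\to L^q_{wk(x,\cdot)}},\\
P_1f(x)&:=\kappa(x,z_{-2})\,\|If\|_{0,z_{-2}},&
\lambda(x)&:=\|\mathfrak H^*_{z_{-1},z_2}\|_{L^p_v\to L^q_{wk(z_2,\cdot)}}.
\end{align*}
\end{thm}

\begin{proof}
The inversion from the proof of Theorem \ref{thcal} turns these assertions into
Theorem \ref{thbf}, with one difference. The function $\lambda$ of that theorem
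is replaced by $\lambda':=\lambda\circ\sigma^{-1}$, which is built on the
interval $[x_{-2},x_1)$ and the weight $wk(\cdot,x_{-2})$. If $x_1<\infty$, then
$\lambda(x)=\lambda'(x_1)$. If $x_1=\infty$, then also $x_2=\infty$, and
$\kappa(\cdot,x_{-1})\le D\kappa(\cdot,x_{-2})$ gives
$\lambda(x)\le D\lambda'(x)$. Thus
$\lambda\le\lambda'\circ\sigma+D\lambda'$, and \eqref{dil} yields
$[\lambda']\approx[\lambda]$.
\end{proof}

\end{document}
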